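\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ph}{\varphi}
\newcommand{\si}{\sigma}
\newcommand{\Si}{\Sigma}
\newcommand{\lam}{\lambda}
\newcommand{\e}{\epsilon}
\newcommand{\LR}{\mathcal L}
\newcommand{\BR}{\mathcal B}
\newcommand{\CR}{\mathcal C}
\newcommand{\ER}{\mathcal E}
\newcommand{\FR}{\mathcal F}
\newcommand{\GR}{\mathcal G}
\newcommand{\XR}{\mathcal X}
\newcommand{\ma}{\mathsf a}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\ent}{ent}

\begin{document}
\title[Holes of arbitrary size and shape]{Topological Markov shifts with holes of arbitrary size and shape}
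\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study topological Markov shifts with countably many states, a summable potential, and a hole that need not be small or Markov and may depend on both past and future. For the holes $\{g>r\}$ of any H\"older function $g$, and for all $r$ outside a set of Hausdorff dimension zero, the open system has the asymptotic structure of a system with a Markov hole. The escape rate formula holds, the survivor set has finitely many ergodic equilibrium states, survival probabilities have an expansion with exponentially small relative error, and limiting distributions exist up to a finite period. The same is true for Anosov diffeomorphisms and basic sets in every dimension. On surfaces it is true for every hole with piecewise $C^1$ boundary, unless the survivor set has an equilibrium state of zero entropy. As a further example, the dimension function of the Markov and Lagrange spectra is H\"older continuous at each $t>3$.
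\end{abstract}
\maketitle

\section{Introduction and outline of main results}

Let $X\subset S^{\Z}$ and $X^+\subset S^{\{0,1,\dots\}}$ be the two-sided and one-sided topological Markov shifts (TMS) of a zero-one matrix $A$ on a finite or countable set $S$. The shift on either space is denoted by $\si$. Functions on $X^+$ and subsets of $X^+$ are lifted to $X$ without change of notation. Fix $\theta\in(0,1)$, and write $\var_n\ph$ for the supremum of the oscillations of $\ph$ over cylinders of length $n$ in $X^+$. The standing assumptions are:
\begin{enumerate}
\item[(A.1)] $A$ is irreducible.
\item[(A.2)] $\ph:X^+\to\R$ satisfies $\sup_{n\ge1}\theta^{-n}\var_n\ph<\infty$, has pressure zero, and is \emph{summable}: $\sum_{s\in S}\exp(\sup_{[s]}\ph)<\infty$.
\end{enumerate}
Zero pressure is only a normalization. Let $\mu$ be the Ruelle--Perron--Frobenius measure of $\ph$ on $X$ (Section \ref{s:ruelle}). For finite $S$, this covers the Gibbs measures of all H\"older potentials.

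A \emph{hole} is a Borel set $H\subset X$. We put
\[
K=X\setminus H,\qquad \Si^n=\bigcap_{j=0}^{n-1}\si^{-j}K,\qquad \Lambda=\bigcap_{j\in\Z}\si^{-j}K .
\]
The set $\Lambda$ is the \emph{survivor set}, and $P_\Lambda(\ph)$ denotes the pressure of $\ph$ on it. The basic problems are to find the decay of $\mu(\Si^n)$, the limiting distribution of the surviving mass, and the equilibrium states on $\Lambda$.

Let $g:X\to\R$ be any H\"older function and take $H=\{g>r\}$. Balls, and neighbourhoods of arbitrary sets, have this form. We prove that for all $r$ outside a set of Hausdorff dimension zero, either the escape is faster than exponential or the following hold (Theorems \ref{t:main} and \ref{t:typical}):
\begin{enumerate}
\item[(I)] $\frac1n\log\mu(\Si^n)\to P_\Lambda(\ph)=:\log\lam$, and $\Lambda$ carries finitely many ergodic equilibrium states;
\item[(II)] on each residue class of $n$ modulo some $q$, the number $\lam^{-n}\mu(\Si^n)$ is a nonzero polynomial in $n$ up to an exponentially small error, and correlations of H\"older functions have a similar expansion;
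\item[(III)] on each residue class the distribution of the surviving mass converges, and the limits add up to a conditionally invariant measure.
\end{enumerate}
For smooth systems we deduce:
\begin{enumerate}
\item[(IV)] (I)--(III) hold for basic sets of diffeomorphisms in any dimension, with one exceptional set for all H\"older potentials (Theorem \ref{t:basic});
\item[(V)] on surfaces they hold for \emph{every} hole with piecewise $C^1$ boundary whose survivor set is nonempty and has no equilibrium state of zero entropy (Theorem \ref{t:surface}).
\end{enumerate}
The exceptions in these statements cannot simply be omitted (Section \ref{s:sharp}).

The subject goes back to Pianigiani and Yorke \cite{PY}; see the survey \cite{DY}. It is well understood for \emph{Markov holes}, that is, unions of cylinders of a fixed length \cite{CM,CMS,DIMMY}. Under (A.1) and (A.2), Tanaka \cite{T} proved quasi-compactness of the transfer operator and the escape rate formula for holes made of $2$-cylinders, and he studied perturbations of such systems in \cite{T2}. For non-Markov holes the theory is mostly perturbative and needs the hole to be small \cite{AFGNV,CMT,DL,PU}. Larger holes have been treated for interval maps by means of bounded variation \cite{LM}. For Anosov diffeomorphisms with general holes, \cite{DW,DWY} give bounds on the escape rate and prove the escape rate formula under generic conditions. So the formula in (I) has close precedents. To our knowledge, the finiteness in (I) and the statements (II) and (III) were not known for large non-Markov holes in an invertible hyperbolic system, except when $\Lambda$ stays away from the boundary of $H$, a case that reduces to a Markov hole.

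The proof has two steps. First we isolate a condition (R): among the surviving words, those that pass close to the boundary of $H$ have exponentially smaller weight. The comparison is made with the open system rather than the closed one, so no smallness is involved. The growth rate of surviving words is monotone in $r$, and a counting argument over $r$ then gives (R) outside a set of dimension zero. Second, under (R) most surviving orbits have many \emph{cuts}, which are times at which the constraints on the past and on the future decouple exactly. Inducing on cuts gives a countable TMS with a summable potential and a quasi-compact transfer operator.

Several ideas are borrowed. That a boundary of small pressure leads to good thermodynamics is the principle behind \cite{Bu,BPS,Cl}. We use cuts in place of follower sets or specification, because the hole constrains past and future together and $\Lambda$ need not be transitive. Choosing radii with thin boundaries is a familiar device, used for small holes in \cite{PU}. The operator renewal equation comes from \cite{Sa}.

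Section \ref{s:pre} fixes notation and defines (R). Section \ref{s:main} states the results for shifts. Section \ref{s:aux} constructs the induced system, and Section \ref{s:proof} contains the proofs. Smooth systems and examples are in Section \ref{s:app}.

\section{Preliminaries}\label{s:pre}

\subsection{Words and weights}
Intervals of positions are intervals of integers. A \emph{word on} a finite interval $I$ is an $A$-admissible element $w\in S^I$, and $[w]\subset X$ is its cylinder. We translate words freely when only their letters matter. The cylinder of a word on $[-n,n]$ has \emph{radius} $n$.

Let $\osc_nF$ be the supremum of the oscillations of $F$ over cylinders of radius $n$. We call $F$ \emph{H\"older} if $\osc_nF\le L\vartheta^n$ for some $L$, some $\vartheta<1$ and all $n\ge0$. Let $\FR_\theta$ be the space of functions with $\|F\|_\theta:=\|F\|_\infty+\sup_n\theta^{-n}\osc_nF<\infty$. The letter $C$ stands for constants that may change from line to line.

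The \emph{weight} of a word on $I$ is
\[
W(w)=\exp\Big(\sup_{[w]}\sum_{j\in I}\ph\circ\si^j\Big).
\]
Clearly $W(uv)\le W(u)W(v)$. The total weight $Z_n^0$ of all words of length $n$ is finite, and zero pressure means $Z^0_n=e^{o(n)}$.

We define $P_\Lambda(\ph)$ as the supremum of $\ent(\xi)+\int\ph\,d\xi$ over ergodic probabilities $\xi$ on $\Lambda$ with $\ph\in L^1(\xi)$, where $\ent$ is the entropy. An \emph{ergodic equilibrium state} is a measure attaining it. For any such $\xi$, summability gives the partition into states finite entropy. The Shannon--McMillan--Breiman and Birkhoff theorems then show that if $\mathcal W_n$ are sets of words of length $n$ with $\xi$-measure at least $1/2$ for large $n$, then
\begin{equation}\label{e:smb}
\ent(\xi)+\int\ph\,d\xi\le\liminf_{n\to\infty}\frac1n\log\sum_{w\in\mathcal W_n}W(w).
\end{equation}

\subsection{Ruelle transfer operators}\label{s:ruelle}
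Put $\LR_\ph f(y)=\sum_{\si y'=y}e^{\ph(y')}f(y')$ on $X^+$.

\begin{theorem}[{\cite[Theorems 3.1 and 3.4]{T}}]
Under {\rm(A.1)} and {\rm(A.2)} there are a bounded function $h:X^+\to(0,\infty)$ with $\var_n\log h\le C\theta^n$ for $n\ge1$, and a probability $\nu$ of full support, such that $\LR_\ph h=h$, $\LR_\ph^*\nu=\nu$ and $\nu(h)=1$.
\end{theorem}

The measure $\mu$ is the natural extension of $h\nu$. For a word $w$ on $[0,n)$ and a Borel set $E\subset X^+$,
\begin{equation}\label{e:upper}
\mu([w]\cap\si^{-n}E)=\int_E\LR_\ph^n(h1_{[w]})\,d\nu\le CW(w)\nu(E).
\end{equation}
Fix $N$ and a finite set $S'\subset S$. Suppose that the first and last $N+1$ letters of $w$ lie in $S'$, and let $w'$ be $w$ with $N$ letters removed at each end. The same integral and bounded distortion give
\begin{equation}\label{e:lower}
W(w')\le C(N,S')\,\mu[w].
\end{equation}
Given the future $y\in X^+$, the conditional probability that it is preceded by the word $v$ is
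$p(v|y)=\exp(\sum_{j<|v|}\ph(\si^j(vy)))\,h(vy)/h(y)$. If $y$ and $y'$ share their first $n\ge1$ letters, then
\begin{equation}\label{e:dist}
p(v|y)\le e^{C\theta^n}p(v|y')\quad\text{for all }v.
\end{equation}

We apply the next result to the induced system.

\begin{theorem}[{\cite[Chapter 2]{MU}, \cite{BS}}]\label{t:MU}
Let $\XR$ be the one-sided shift of edge paths in a strongly connected graph with finitely many vertices and countably many edges. Let $\psi$ be summable with $\var_n\psi\le C\theta^n$ for $n\ge1$, and let $P$ be its pressure. For the eigenvalue $e^P$, the operator $\LR_\psi$ has an eigenfunction bounded away from $0$ and $\infty$ and an eigenprobability of full support. The number $P$ is the supremum of $\ent(\xi)+\int\psi\,d\xi$ over ergodic $\xi$ with $\psi\in L^1(\xi)$, and measures carried by finitely many edges suffice. At most one measure attains it. The Gibbs measure of $\psi$ attains it if $\psi$ is integrable for that measure.
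\end{theorem}

\subsection{Regular holes}
An \emph{approximation} of $H$ is a pair of sequences $K_n^\pm$ $(n\ge0)$, each $K^\pm_n$ a union of cylinders of radius $n$, with
\[
K_n^-\subset K_{n+1}^-\subset K\subset K_{n+1}^+\subset K_n^+ .
\]
A word on $[-n,n]$ is a \emph{boundary word} if its cylinder lies in $U_n:=K_n^+\setminus K_n^-$. A word $w$ on $I$ is \emph{allowed on} an interval $J\subset I$ if $\si^j[w]\subset K_n^+$ whenever $j\in J$ and $[j-n,j+n]\subset I$. It is \emph{allowed} if this holds for $J=I$. The property passes to subwords, and it holds for the word of any point $x$ with $\si^jx\in K$ for $j\in J$.

Let $Z_n$ be the total weight of the allowed words of length $n$, with $Z_0=1$. It is submultiplicative, so
\[
\lam:=\lim_{n\to\infty}Z_n^{1/n}\in[0,1]
\]
exists and $Z_n\ge\lam^n$. By \eqref{e:upper} and \eqref{e:smb},
\begin{equation}\label{e:easy}
\mu(\Si^n)\le CZ_n,\qquad P_\Lambda(\ph)\le\log\lam .
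\end{equation}
Let $B_n(J)$ be the total weight of the boundary words on $[-n,n]$ that are allowed on $J$.

\begin{definition}
The hole is \emph{regular} if it has an approximation with $\lam>0$ for which there are $C_0,\gamma>0$ such that
\begin{equation}\tag{R}
B_n(J)\le C_0e^{-\gamma n}\lam^{|J|}\quad\text{for all $n\ge0$ and all intervals $J\subset[-n,n]$.}
\end{equation}
\end{definition}

\section{Main results}\label{s:main}

Write $\Gamma_n(F,G)=\int_{\Si^n}F\cdot G\circ\si^n\,d\mu$. The first theorem describes every regular hole.

\begin{theorem}\label{t:main}
Assume {\rm(A.1)} and {\rm(A.2)}, and let $H$ be regular.
\begin{enumerate}[{\rm(1)}]
\item $\lim_{n\to\infty}\frac1n\log\mu(\Si^n)=P_\Lambda(\ph)=\log\lam$.
\item There are integers $q\ge1$ and $d\ge0$, a number $\tau_*<1$, and bounded bilinear forms $a_{i,j}$ on $\FR_\theta$ $(i\in\Z/q\Z,\ 0\le j\le d)$ such that, for $n\equiv i \pmod q$,
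\[
\Big|\lam^{-n}\Gamma_n(F,G)-\sum_{j=0}^dn^ja_{i,j}(F,G)\Big|\le C\tau_*^n\|F\|_\theta\|G\|_\theta .
\]
Moreover $a_{i,d}(1,1)>0$ for every $i$.
\item The measures $\eta^n=n^{-d}\lam^{-n}\si^n_*(\mu|_{\Si^n})$ converge weakly along $n\equiv i\pmod q$ to a nonzero finite measure $\eta_i$, and $\si_*(\eta_i|_K)=\lam\eta_{i+1}$. Thus $\sum_i\eta_i$ is conditionally invariant. The projection of $\eta_i$ to $X^+$ has a bounded density with respect to $\nu$.
\item The number $n_{\rm eq}$ of ergodic equilibrium states on $\Lambda$ is finite. If $S$ is finite, then $n_{\rm eq}\ge d+1$. If in addition $n_{\rm eq}=1$ and the equilibrium state is mixing, then we may take $q=1$, and $a_{0,0}(F,G)=a(F)\eta_0(G)$ for a linear functional $a$.
\item There is $\gamma'>0$ such that, for large $k$, every Borel set $K'$ with $K_k^-\subset K'\subset K_k^+$ has a survivor set $\Lambda'$ with $|P_{\Lambda'}(\ph)-\log\lam|\le e^{-\gamma'k}$.
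\end{enumerate}
\end{theorem}

The second theorem says that nearly all holes are regular. Let $\osc_ng\le L\vartheta^n$, put $H_r=\{g>r\}$, and let $\Lambda_r$ be the survivor set of $H_r$. We use the following approximation.
\begin{equation}\label{e:level}
\begin{aligned}
K_n^+(r)&=\text{union of the cylinders of radius $n$ with }\inf g\le r+\vartheta^n,\\
K_n^-(r)&=\text{union of the cylinders of radius $n$ with }\sup g\le r-\vartheta^n .
\end{aligned}
\end{equation}
If $|r'-r|\le\vartheta^k$, then $\{g\le r'\}$ lies between $K_k^-(r)$ and $K_k^+(r)$. So whenever \eqref{e:level} satisfies (R), Theorem \ref{t:main}(5) shows that $r'\mapsto P_{\Lambda_{r'}}(\ph)$ is H\"older continuous at the point $r$.

\begin{theorem}\label{t:typical}
Assume {\rm(A.1)} and {\rm(A.2)}, and let $g$ be H\"older. There is a set $\ER\subset\R$ of Hausdorff dimension zero such that, for each $r\notin\ER$, either $H_r$ is regular for the approximation \eqref{e:level}, or $\mu(\Si^n)$ decays faster than every exponential and $P_{\Lambda_r}(\ph)=-\infty$.

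If $S$ is finite, then $\ER$ can be chosen independently of $\ph$ and $\theta$, and the second alternative occurs only when $\Lambda_r=\emptyset$.
\end{theorem}

Both theorems are proved in Section \ref{s:proof}.

\begin{remark}\label{r:markov}
(1) Suppose $K$ is a union of cylinders of radius $k$. Put $K_n^\pm=K$ for $n\ge k$, and $K_n^-=\emptyset$, $K_n^+=X$ for $n<k$. Then (R) holds as soon as $\lam>0$. The cases $q>1$ and $d>0$ already occur for such holes, when the surviving transition matrix is periodic or reducible. They persist on intervals of $r$ if $g$ is locally constant.

(2) If $B_n(\emptyset)\le Ce^{-\gamma_0n}$ and $\lam^2>e^{-\gamma_0}$, then (R) holds. This is the familiar situation of a small hole with a thin boundary.
\end{remark}

\section{Auxiliary propositions}\label{s:aux}

Throughout this section, (A.1), (A.2) and (R) are assumed.

Given an integer $N\ge1$ and a finite set $S'\subset S$, an \emph{obstacle} of a word on $I$ is an interval $[j-k,j+k]\subset I$ of one of two kinds. In the first kind, $k\ge N$ and the subword on the interval is a boundary word. In the second kind, $k=N$ and the subword contains a letter outside $S'$.

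\begin{proposition}\label{p:cover}
There are $N$, $S'$ and $\tau\in[\theta,1)$ with the following property. For all finite intervals $J\subset I$, the words on $I$ that are allowed on $J$ and whose obstacles cover at least $|I|/6$ positions have total weight at most $C\lam^{|J|}\tau^{|I|}$.
\end{proposition}

\begin{proof}
Put $n=|I|$ and $\e=\gamma/648$. Choose $C_1\ge\max(1,C_0)$ with $Z_m\le C_1(\lam e^\e)^m$ and $Z_m^0\le C_1e^{\e m}$ for all $m$. The obstacles of one of the two kinds cover at least $n/12$ positions.

Suppose this is the first kind. By the Vitali covering lemma there are disjoint obstacles $I_1,\dots,I_s$ of this kind with total length at least $n/36$. Their radii add up to at least $n/108$, and $s\le n/N$. The rest of $I$ splits into at most $s+3$ intervals, each inside $J$ or disjoint from $J$. Apply (R) on each $I_i$, with the interval $J\cap I_i$, and the bounds for $Z_m$ and $Z_m^0$ on the remaining pieces. For a fixed family $(I_i)$ the total weight is then at most
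\[
C_1^{2s+3}\lam^{|J|}e^{\e n-\gamma n/108}.
\]
A family is determined by its endpoints, so there are at most $\sum_{i\le2n/N}\binom ni$ families. Fix $N$ so large that this sum and $C_1^{2n/N}$ are both at most $e^{\e n}$ for all $n$. These words then have total weight at most $C_1^3\lam^{|J|}e^{-\gamma n/216}$.

Suppose it is the second kind. One letter outside $S'$ accounts for at most $4N+1$ covered positions, so there are at least $n/(60N)$ such letters. Put $\delta=\sum_{s\notin S'}W(s)$. If $\delta\le1$, the total weight is at most $(2\max(1,Z^0_1))^n\delta^{n/(60N)}$. By summability we can choose $S'$ so that this is at most $(\lam e^{-\gamma/216})^n$. Since $\lam\le1$, we may take $\tau=\max(\theta,e^{-\gamma/216})$.
\end{proof}

We fix these $N$, $S'$ and $\tau$. The next proposition is a converse to the first inequality in \eqref{e:easy}.

\begin{proposition}\label{p:Z}
$Z_n\le C\sum_{m=0}^n(n-m+1)(\lam\tau)^{n-m}\mu(\Si^m)$.
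\end{proposition}

\begin{proof}
Let $w$ be an allowed word on $[0,n)$. Call $c\in[N,n-N)$ \emph{free} if it lies in no obstacle. By Proposition \ref{p:cover}, the words without a free position have total weight at most $C(\lam\tau)^n$.

Otherwise let $c\le c'$ be the first and last free positions, and put $m=c'-c$. Each position in $[N,c)$ lies in an obstacle, which misses $c$ and hence lies in $[0,c)$. So the possible subwords on $[0,c)$ have total weight at most $C(\lam\tau)^c$. In the same way, those on $(c',n)$ have total weight at most $C(\lam\tau)^{n-1-c'}$.

For $j\in[c,c')$ put $k=\max(N,\min(j-c,c'-j))$. The interval $[j-k,j+k]$ lies in $[c-N,c'+N]$ and contains $c$ or $c'$, so it is not an obstacle. As $w$ is allowed, the corresponding cylinder lies in $K_k^-\subset K$. Hence the cylinder of the subword on $[c-N,c'+N]$ lies in $\si^{-c}\Si^m$. This subword begins and ends with $2N+1$ letters of $S'$. By \eqref{e:lower}, the possible subwords on $[c,c']$ have total weight at most $C\mu(\Si^m)$. Multiply the three bounds and sum over $c$ and $m$.
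\end{proof}

We now define cuts. Let $x\in X$. We say that $c\in\Z$ \emph{protects} $j\in\Z$ if
\[
\si^jx\in K^-_{\max(N,|j-c|)} .
\]
Since the sets $K_k^-$ increase,
\begin{equation}\label{e:mono}
\text{if $c$ protects $j$ and $|c'-j|\ge|c-j|$, then $c'$ protects $j$.}
\end{equation}
We call $c$ a \emph{cut for} $J\subset\Z$ if $x_{c-N},\dots,x_{c+N}\in S'$ and $c$ protects every $j\in J$. In that case $\si^jx\in K$ for all $j\in J$.

Fix $\ell\ge0$. For $m\ge1$, $a,b\ge\ell$ and $n\ge0$ put
\begin{align*}
E_m&=\{0\text{ and $m$ are cuts for $[0,m)$, and no $c\in(0,m)$ is}\},\\
E_a^-&=\{a\text{ is a cut for $[0,a)$, and no $c\in[\ell,a)$ is}\},\\
E_b^+&=\{0\text{ is a cut for $[0,b)$, and no $c\in(0,b-\ell]$ is}\},\\
E_n^0&=\Si^n\cap\{\text{no $c\in[\ell,n-\ell]$ is a cut for $[0,n)$}\}.
\end{align*}

\begin{proposition}\label{p:cuts}
\begin{enumerate}[{\rm(1)}]
\item The sets $E_m$, $E_a^-$ and $E_b^+$ depend only on the coordinates in $[-N,m+N]$, $(-\infty,a+N]$ and $[-N,\infty)$, respectively.
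\item $\Si^n\setminus E_n^0$ is the disjoint union, over $k\ge0$ and $\ell\le c_0<\dots<c_k\le n-\ell$, of the sets
\[
E^-_{c_0}\cap\bigcap_{i=1}^k\si^{-c_{i-1}}E_{c_i-c_{i-1}}\cap\si^{-c_k}E^+_{n-c_k}.
\]
\item $\mu(E_n)\le C(\lam\tau)^n$. The sets $E_n^-$, $E_n^+$ and $E_n^0$ have measure at most $Ce^{\kappa\ell}(\lam\tau)^n$, where $\kappa=6|\log\lam\tau|$ and $C$ does not depend on $\ell$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Both $0$ and $m$ protect $j\in[0,m)$ exactly when $\si^jx\in K^-_{k_j}$, where $k_j=\max(N,\min(j,m-j))$. This is a condition on coordinates in $[-N,m+N]$. When it holds, the condition that some $c$ protects $j$ either follows from it or involves a smaller window around $j$. This settles $E_m$. For $E_a^-$ and $E_b^+$, use $k_j=\max(N,a-j)$ and $k_j=\max(N,j)$.

(2) The points $c_i$ divide $[0,n)$ into pieces. By \eqref{e:mono}, all the $c_i$ are cuts for $[0,n)$ if and only if each $c_i$ is a cut for the pieces adjacent to it. When this holds, \eqref{e:mono} also shows that any other position in the closure of a piece is a cut for $[0,n)$ if and only if it is a cut for that piece. So the displayed set consists of the points whose cuts for $[0,n)$ in $[\ell,n-\ell]$ are exactly $c_0,\dots,c_k$.

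(3) Let $n\ge\max(3,N,6\ell)$ and let $x$ lie in one of the four sets. (For $E_n$ take $\ell=0$.) Then $x\in\Si^n$, and at least $2n/3$ of the positions $0,\dots,n$ are not cuts for $[0,n)$. Let $c$ be such a position. Either $[c-N,c+N]$ is an obstacle of the second kind, or some $j\in[0,n)$ has $\si^jx\in K\setminus K_k^-\subset U_k$, where $k=\max(N,|j-c|)$. In both cases $c$ lies in an obstacle of the word of $x$ on $I=[-n,2n]$. Apply Proposition \ref{p:cover} with $J=[0,n)$, and then \eqref{e:upper}. For smaller $n$, use that each measure is at most $1$.
\end{proof}

Next we introduce the induced operator. A \emph{marker} is a word of length $2N+1$ with letters in $S'$. Let $Y\subset X^+$ be the set of sequences that begin with a marker. Let $\BR$ be the Banach space of functions $f:Y\to\mathbb C$ with
\[
\|f\|:=\|f\|_\infty+\sup_{n\ge2N+1}\theta^{-n}\var_nf<\infty .
\]

A \emph{loop} of length $m$ is a word on $[-N,m+N]$ whose cylinder lies in $E_m$. We write it as $v\ma$, with $|v|=m$ and $\ma$ a marker, and regard it as an edge from its initial marker to $\ma$. This defines a graph $\GR$ with finitely many vertices. A path $v_1\ma_1,\dots,v_k\ma_k$ in $\GR$ spells the word $v\ma=v_1\cdots v_k\ma_k$, and its \emph{length} is $|v|$. As in Proposition \ref{p:cuts}(2), the junctions of the path are recovered as cuts. So distinct paths of length $m$ have disjoint cylinders, all contained in $\Si^m$.

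To a path we attach the operator
\[
R_{v\ma}f(y)=1_{[\ma]}(y)\,p(v|y)\,f(vy).
\]
It is the composition of the operators of its loops. There are finitely many markers, so \eqref{e:dist} gives
\begin{equation}\label{e:norm}
\|1_{[\ma]}\,p(v|\cdot)\|\le C\mu[v\ma],\qquad\|R_{v\ma}\|\le C\mu[v\ma].
\end{equation}
Put
\[
R(z)=\sum_{\text{loops}}z^{|v|}R_{v\ma},\qquad T(z)=\sum_{k\ge0}R(z)^k=\sum_{m\ge0}z^mT_m,
\]
and let $\mathbb D=\{|z|<1/(\lam\tau)\}$.

\begin{proposition}\label{p:fred}
The function $R$ is holomorphic on $\mathbb D$, and $R(z)$ has essential spectral radius less than $1$ there. We have $\|T_m\|\le C\mu(\Si^m)$. Both series for $T(z)$ converge absolutely for $|z|<1/\lam$, and $T(z)=(I-R(z))^{-1}$ extends meromorphically to $\mathbb D$.
\end{proposition}

\begin{proof}
Holomorphy, the bound on $T_m$ and the convergence follow from \eqref{e:norm}, \eqref{e:easy} and Proposition \ref{p:cuts}(3).

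The operator $R(z)^k$ is the sum of $z^{|v|}R_{v\ma}$ over paths of $k$ loops. In each term replace $f(vy)$ by the value of $f$ at a fixed point of $[v\ma]$. This gives a series of rank one operators. It converges in norm, because $\sum|z|^{|v|}\mu[v\ma]=\int_YR(|z|)^k1\,d\mu<\infty$. The replacement changes the function $y\mapsto f(vy)$ on $[\ma]$ by at most $2\theta^{|v|}\|f\|$ in norm. Hence $R(z)^k$ differs from a compact operator by at most
\[
C\sum_{m\ge k}(\theta|z|)^m\mu(\Si^m).
\]
This tends to $0$ as $k\to\infty$, since $\theta|z|<1/\lam$. So the essential spectral radius is less than $1$, and $I-R(z)$ is Fredholm of index zero. As $R(0)=0$, the analytic Fredholm theorem \cite{GS} gives the extension.
\end{proof}

\begin{proposition}\label{p:renew}
Let $F$ and $G$ be bounded and depend only on the coordinates in $[-\ell,\ell]$. Then for $|z|<1/\lam$,
\[
\Phi_{F,G}(z):=\sum_{n\ge0}z^n\Gamma_n(F,G)=\beta(z)\big(T(z)\alpha(z)\big)+\omega(z).
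\]
Here $\alpha$, $\beta$ and $\omega$ are power series with coefficients in $\BR$, $\BR^*$ and $\mathbb C$. Their $n$-th coefficients are bounded by $Ce^{\kappa\ell}(\lam\tau)^n$ times $\|F\|_\infty$, $\|G\|_\infty$ and $\|F\|_\infty\|G\|_\infty$, respectively. The series $\alpha$ depends only on $F$, and $\beta$ only on $G$.
\end{proposition}

\begin{proof}
Write $y^c(x)=(x_{c-N},x_{c-N+1},\dots)\in X^+$. For $a,b\ge\ell$ put
\[
\alpha_a(y)=\mathbb E_\mu\big[F1_{E_a^-}\,\big|\,y^a=y\big],\qquad
\beta_b(f)=\int_{E_b^+}f(y^0)\,G\circ\si^b\,d\mu ,
\]
and let $\omega_n=\int_{E_n^0}F\cdot G\circ\si^n\,d\mu$. The coefficients $\alpha_a,\beta_b$ with smaller index are zero.

The function $F1_{E_a^-}$ depends only on the marker that begins $y^a$ and on earlier coordinates. So \eqref{e:dist} gives $\|\alpha_a\|\le C\|F\|_\infty\mu(E_a^-)$. Also $|\beta_b(f)|\le\|f\|_\infty\|G\|_\infty\mu(E_b^+)$. The stated bounds follow from Proposition \ref{p:cuts}(3).

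Now integrate $F\cdot G\circ\si^n$ over one of the sets in Proposition \ref{p:cuts}(2). By part (1) of that proposition, all factors to the right of $c_i$, including $G\circ\si^n$, are functions of $y^{c_i}$. Conditioning successively on $y^{c_0},\dots,y^{c_k}$ applies the loop operators one after another to $\alpha_{c_0}$. Summing over the sets gives
$\Gamma_n(F,G)=\sum_{a+m+b=n}\beta_b(T_m\alpha_a)+\omega_n$.
\end{proof}

It remains to locate the poles. Let $\CR$ be a strongly connected component of $\GR$, and let $R_\CR(z)$ be the part of $R(z)$ given by its edges. If $\CR$ has an edge, let $\XR_\CR$ be its shift of infinite paths, and let $\iota:\XR_\CR\to Y$ send a path to the sequence it spells. For a path $e$ with first loop $v\ma$ put
\[
m(e)=|v|,\qquad\psi(e)=\log p(v|\iota\si e)-m(e)\log\lam .
\]
By \eqref{e:dist}, $\var_n\psi\le C\theta^n$ for $n\ge1$. By \eqref{e:norm} and Proposition \ref{p:cuts}(3),
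\begin{equation}\label{e:tail}
\sum_{\text{loops of length }m}e^{\sup\psi}\le C\tau^m .
\end{equation}
So Theorem \ref{t:MU} applies to $\psi$. Let $P_\CR$ be its pressure, and put $P_\CR=-\infty$ if $\CR$ has no edge. We have $(R_\CR(1/\lam)f)\circ\iota=\LR_\psi(f\circ\iota)$, and each marker of $\CR$ begins some point of $\iota\XR_\CR$. Therefore
\begin{equation}\label{e:comp}
\|R_\CR(1/\lam)^k1\|_\infty\le Ce^{kP_\CR}\qquad(k\ge1).
\end{equation}
The pressure of $\psi+sm$ is convex in $s$, and finite near $0$ by \eqref{e:tail}. For $s<0$ it is at most $0$, because the operators $R(e^s/\lam)^k$ are bounded in $k$. Hence $P_\CR\le0$. We call $\CR$ \emph{maximal} if $P_\CR=0$.

\begin{proposition}\label{p:poles}
Suppose that $|\zeta|=1$ and $R(\zeta/\lam)f=f$ with $0\ne f\in\BR$. Then there is a maximal component $\CR$ such that $f$ has no zero on $\iota\XR_\CR$, and $\zeta^L=1$ for the length $L$ of every cycle in $\CR$.
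\end{proposition}

\begin{proof}
Among the components on whose markers $f$ is not identically zero, choose one, $\CR$, that cannot be reached from any of the others. On the markers of $\CR$ we have $f=R_\CR(\zeta/\lam)^kf$ for all $k$. By \eqref{e:comp}, $\CR$ is maximal.

Every point $vy$ occurring in $R_\CR(\zeta/\lam)^kf$ shares at least $k+2N+1$ initial letters with a point of $\iota\XR_\CR$. So if $u:=f\circ\iota$ were zero, we would get $|f|\le C\theta^k$ on the markers of $\CR$ for all $k$. Hence $u\ne0$.

From $u=\LR_\psi(\zeta^mu)$ we get $|u|\le\LR_\psi|u|$. The two sides are continuous and have the same integral for the fully supported eigenmeasure, so they are equal. The zero set of $u$ therefore contains all preimages of its points, and it is empty by irreducibility. Equality in the triangle inequality shows that $\zeta^{m(e)}u(e)$ and $u(\si e)$ have the same argument for every $e$. Multiplying along a periodic path gives $\zeta^L=1$.
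\end{proof}

\section{Proofs of main results}\label{s:proof}

\subsection{Proof of Theorem \ref{t:main}(2)}
At a pole of $T$, the operator $I-R(z)$ has a nontrivial kernel, since it has index zero. By Proposition \ref{p:poles} there is $q$ such that all poles on $|z|=1/\lam$ satisfy $(\lam z)^q=1$. Choose an integer $D\ge1$ and $\tau_1\in(\tau,1)$ such that, with $\Pi(z)=(1-(\lam z)^q)^D$, the product $\Pi T$ is holomorphic near the closed disc $|z|\le1/(\lam\tau_1)$.

Let $F,G\in\FR_\theta$ have norm at most $1$. Choose $F_\ell,G_\ell$, bounded by $1$ and depending only on the coordinates in $[-\ell,\ell]$, within $\theta^\ell$ of $F,G$. By Proposition \ref{p:renew} and Cauchy's estimate, the $n$-th Taylor coefficient of $\Pi\Phi_{F_\ell,G_\ell}$ is at most $Ce^{2\kappa\ell}(\lam\tau_1)^n$. By \eqref{e:easy}, it differs from the $n$-th coefficient of $\Pi\Phi_{F,G}$ by at most $\theta^\ell\lam^ne^{o(n)}$. Take $\ell=\lfloor\delta n\rfloor$, where $\delta>0$ and $e^{2\kappa\delta}\tau_1<1$. Then the coefficients of $\Pi\Phi_{F,G}$ are $O((\lam\tau_2)^n)$ for some $\tau_2<1$, uniformly in $F$ and $G$.

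Thus $\Phi_{F,G}$ is the quotient by $\Pi$ of a function that is holomorphic and uniformly bounded on a disc of radius larger than $1/\lam$. Subtracting the principal parts gives the expansion in (2), with polynomials of degree less than $D$.

Take $F=G=1$. If all $q$ polynomials were zero, Proposition \ref{p:Z} would give $Z_n=o(\lam^n)$, contradicting $Z_n\ge\lam^n$. Let $d$ be their largest degree. Since $\mu(\Si^n)$ is nonincreasing, all of them have degree $d$ and positive leading coefficient. For general $F$ and $G$, the inequality $|\Gamma_n(F,G)|\le\|F\|_\infty\|G\|_\infty\mu(\Si^n)$ shows that the degrees are at most $d$. This proves (2).

We record two consequences. By Proposition \ref{p:Z},
\begin{equation}\label{e:Zd}
Z_n\le C(n+1)^d\lam^n .
\end{equation}
Also $\Phi_{1,1}$, and hence $T$, has a pole on $|z|=1/\lam$. So a maximal component exists. \qed

\subsection{Proof of Theorem \ref{t:main}(1) and (4)}
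By (2), the limit in (1) equals $\log\lam$. Let $\xi$ be ergodic on $\Lambda$ with $\ph\in L^1(\xi)$, and put $\mathcal P(\xi)=\ent(\xi)+\int\ph\,d\xi$.

Suppose first that almost every point has no cut for $\Z$. Then almost surely the position $0$ lies in some finite obstacle. With probability greater than $1/2$, it lies in one contained in $[-L,L]$, for a fixed large $L$. By the ergodic theorem, the obstacles of a typical long word cover more than a sixth of it. Proposition \ref{p:cover} and \eqref{e:smb} give $\mathcal P(\xi)\le\log\lam\tau$.

Otherwise almost every point has infinitely many cuts for $\Z$ in both directions. Consider the set of such points for which $0$ is a cut. By the argument of Proposition \ref{p:cuts}(2), the first return map to this set is conjugate to the shift on two-sided paths in $\GR$, with return time $m$. The induced measure $\bar\xi$ is ergodic, so it lives on one component $\CR$. Since $\log h$ is bounded on $Y$, the function $\psi$ differs from the induced function of $\ph\circ\si^{-N}-\log\lam$ by a bounded coboundary. The formulas of Abramov and Kac give
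\begin{equation}\label{e:abramov}
\ent(\bar\xi)+\int\psi\,d\bar\xi=(\mathcal P(\xi)-\log\lam)\int m\,d\bar\xi .
\end{equation}

Conversely, an ergodic measure $\bar\xi$ carried by finitely many loops arises from such a $\xi$. In a maximal component, Theorem \ref{t:MU} lets us make the left side of \eqref{e:abramov} arbitrarily close to $0$. Since $m\ge1$, this gives $P_\Lambda(\ph)\ge\log\lam$. With \eqref{e:easy}, it proves (1).

It follows that every ergodic equilibrium state on $\Lambda$ induces the unique equilibrium state of $\psi$ on a maximal component. So $n_{\rm eq}$ is at most the number of maximal components.

Now let $S$ be finite. Then $|\psi|\le Cm$, and by \eqref{e:tail} $m$ is integrable for the Gibbs measure of $\psi$. So each maximal component gives an equilibrium state, and $n_{\rm eq}$ equals the number of maximal components.

A path in $\GR$ never returns to a component it has left. For $0<t<1/\lam$, \eqref{e:comp} bounds $\sum_k\|R_\CR(t)^k1\|_\infty$ by $C(1-\lam t)^{-1}$ if $\CR$ is maximal, and by $C$ otherwise. Hence $\|T(t)1\|_\infty\le C(1-\lam t)^{-n_{\rm eq}}$. By Proposition \ref{p:renew}, $\Phi_{1,1}(t)$ obeys the same bound. By (2) it has order $(1-\lam t)^{-d-1}$ as $t\uparrow1/\lam$. Thus $d+1\le n_{\rm eq}$.

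Finally suppose that $n_{\rm eq}=1$ and that the equilibrium state is mixing. Then $d=0$. Suppose all cycle lengths in the maximal component were divisible by some $q'>1$. We could then label its markers modulo $q'$ so that a loop of length $m$ adds $m$ to the label. The label at the last cut plus the time elapsed since that cut would increase by $1$ under $\si$, contradicting mixing. So we may take $q=1$.

Since $\|T_m\|\le C\lam^m$, the pole of $T$ at $1/\lam$ is simple. The range of its residue lies in $\ker(I-R(1/\lam))$. By Proposition \ref{p:poles}, evaluation at a point of $\iota\XR_\CR$ is injective on this kernel, so the residue has rank one. Proposition \ref{p:renew} now gives
\[
a_{0,0}(F,G)\,a_{0,0}(1,1)=a_{0,0}(F,1)\,a_{0,0}(1,G)
\]
for functions of finitely many coordinates. The identity extends to $\FR_\theta$ because $|a_{0,0}(F,G)|\le C\|F\|_\infty\|G\|_\infty$. Since $a_{0,0}(1,G)=\lim_n\eta^n(G)$, this proves (4). \qed

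\subsection{Proof of Theorem \ref{t:main}(3)}
Let $\ell\ge0$ and $n>\ell$. For a Borel set $E\subset X^+$, \eqref{e:upper} and \eqref{e:Zd} give
\[
\eta^n(\si^\ell E)\le Cn^{-d}\lam^{-n}Z_{n-\ell}\,\nu(E)\le C\lam^{-\ell}\nu(E).
\]
So the law of each coordinate is tight uniformly in $n$, and $(\eta^n)$ is tight. By (2), the measure of each cylinder converges along $n\equiv i$. Hence $\eta^n$ converges weakly along this class to a measure $\eta_i$ of mass $a_{i,d}(1,1)$. The case $\ell=0$ gives the bounded density.

For $n>k$, we use (R) and \eqref{e:Zd} to get
\[
\eta^n(U_k)\le Cn^{-d}\lam^{-n}Z_{n-k}B_k([-k,0))\le Ce^{-\gamma k}.
\]
The sets $U_k$ are open and closed, and each contains $\partial K$. Therefore $\eta_i(\partial K)=0$, and we may pass to the limit in
$\si_*(\eta^n|_K)=\lam(1+1/n)^d\eta^{n+1}$. \qed

\subsection{Proof of Theorem \ref{t:main}(5)}
Let $\lam_k^\pm$ be the growth rates for the Markov holes $X\setminus K_k^\pm$, with the approximations of Remark \ref{r:markov}(1). We show that they are exponentially close to $\lam$. Part (1) then applies to these two holes, and (5) follows by monotonicity of the pressure.

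Let $u$ be the positive eigenfunction of $\LR_\psi$ on a maximal component. Let $\LR'$ be $\LR_\psi$ restricted to loops of length at most $k$, where $k\ge N$. By \eqref{e:tail}, $\LR'u\ge(1-C\tau^k)u$. A path of such loops with length $m$ has its cylinder in the set $\Si^m_-$ of points that stay in $K_k^-$ for $m$ steps. Iterating $j$ times and using \eqref{e:norm}, we get
\[
\sum_{m\ge j}\lam^{-m}\mu(\Si_-^m)\ge C^{-1}(1-C\tau^k)^j\quad\text{for all }j\ge1 .
\]
By \eqref{e:easy}, $\lam_k^-\ge\lam(1-C\tau^k)$.

For the other bound, take a word that is allowed for $X\setminus K_k^+$ and remove $k$ letters at each end. Every remaining position $j$ has $\si^jx\in K_k^+$, for $x$ in the original cylinder. Choose a maximal disjoint family of intervals of radius $k$, inside the remaining word, that carry boundary words. These words are allowed for $H$, since $K_k^+\subset K_n^+$ for $n\le k$.

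The words in the gaps are also allowed for $H$. Windows of radius at most $k$ are handled as before. If a larger window around $j$ lies in a gap, then maximality gives $\si^jx\in K_k^-\subset K$.

Put $Z(t)=\sum_nZ_nt^n$. For $0<t<1/\lam$, (R) bounds the generating function of the shortened words by
\[
\sum_{j\ge0}Z(t)^{j+1}(C_0e^{-\gamma k})^j .
\]
By \eqref{e:Zd}, $Z(t)\le C(1-\lam t)^{-d-1}$. So the series converges when $(1-\lam t)^{d+1}>Ce^{-\gamma k}$. Hence $\lam_k^+\le\lam(1+Ce^{-\gamma k/(d+1)})$ for large $k$. \qed

\subsection{Proof of Theorem \ref{t:typical}}
Write $\lam(r)$ and $B_n^r(J)$ for the quantities defined by \eqref{e:level}. A word allowed for $r$ is allowed for every larger parameter, so $\lam(r)$ is nondecreasing. If $\lam(r)=0$, then \eqref{e:easy} gives the second alternative.

For $\gamma>0$, let $\ER_\gamma(\ph)$ be the set of $r$ with $\lam(r)>0$ for which (R) fails with exponent $\gamma$ for every $C_0$. We claim that
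\begin{equation}\label{e:dim}
\dim_H\ER_\gamma(\ph)\le3\gamma/|\log\vartheta| .
\end{equation}

Apart from the countably many discontinuities of $\lam$, each $r$ with $\lam(r)>0$ lies in an interval $[r_0,r_1]$ with rational endpoints and $0<\lam(r_1)\le e^{\gamma/2}\lam(r_0)$. It suffices to work in one such interval. For an interval $J\subset[-n,n]$, consider the words on $[-n,n]$ that are allowed on $J$ for $r_1$. Splitting them into the part on $J$ and the two outer parts bounds their total weight by
\[
Ce^{\gamma n}\lam(r_1)^{|J|}\le Ce^{2\gamma n}\lam(r_0)^{|J|}.
\]

Divide $\R$ into intervals of length $\vartheta^n$. On the cylinder of a boundary word for $r$ we have $|g-r|\le(L+1)\vartheta^n$. So a given word is a boundary word only for parameters in a bounded number of these intervals. Consequently at most $Ce^{3\gamma n}$ of the intervals contain a parameter $r\in[r_0,r_1]$ with
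\[
B_n^r(J)>e^{-\gamma n}\lam(r_0)^{|J|}.
\]
There are $O(n^2)$ choices of $J$. Since $\lam(r_0)\le\lam(r)$, each point of $\ER_\gamma(\ph)\cap[r_0,r_1]$ lies in one of these $O(n^2e^{3\gamma n})$ intervals for infinitely many $n$. This proves \eqref{e:dim}. The set $\ER=\bigcap_{\gamma>0}\ER_\gamma(\ph)$ has the required properties.

Now let $S$ be finite. Then $\Lambda_r\ne\emptyset$ implies $\lam(r)>0$, and the condition $\lam(r)>0$ does not depend on $\ph$. Choose locally constant potentials $\ph_1,\ph_2,\dots$ of pressure zero that are uniformly dense among continuous potentials of pressure zero. Put
\[
\ER=\bigcap_{\gamma>0}\bigcup_i\ER_\gamma(\ph_i).
\]
By \eqref{e:dim}, $\dim_H\ER=0$. If $r\notin\ER$ and $\lam(r)>0$, then (R) holds with one exponent $\gamma$ for all the $\ph_i$. Given $\ph$, choose $i$ with $\|\ph-\ph_i\|_\infty\le\gamma/8$. Replacing $\ph_i$ by $\ph$ changes each of $B^r_n(J)$ and $\lam(r)^{|J|}$ by a factor of at most $e^{(2n+1)\gamma/8}$. So (R) holds for $\ph$ with exponent $\gamma/2$. \qed

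\section{Applications and examples}\label{s:app}

\subsection{Basic sets in any dimension}
Let $f$ be a $C^1$ diffeomorphism of a compact manifold $M$. Let $\Omega$ be an infinite basic set, that is, a compact, transitive, locally maximal hyperbolic set. Let $\phi$ be a H\"older potential of pressure zero on $\Omega$, with equilibrium state $\mu_\phi$. This includes the SRB measure of a transitive $C^2$ Anosov diffeomorphism, which is the volume when a smooth volume is preserved.

For $H\subset M$, we define $K$, $\Si^n$ and $\Lambda$ inside $\Omega$ using $f$, and $\Gamma_n$ using $\mu_\phi$. We are concerned with three properties:
\begin{enumerate}[(a)]
\item $\frac1n\log\mu_\phi(\Si^n)\to P_\Lambda(\phi)=:\log\lam$, and $\Lambda$ has finitely many ergodic equilibrium states;
\item the expansion of Theorem \ref{t:main}(2) holds for H\"older observables of any fixed exponent;
\item $n^{-d}\lam^{-n}f^n_*(\mu_\phi|_{\Si^n})$ converges along $n\equiv i\pmod q$ to a nonzero measure $\eta_i$, and $f_*(\eta_i|_K)=\lam\eta_{i+1}$.
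\end{enumerate}

A Markov partition gives an irreducible TMS $X$ with finitely many states and a H\"older surjection $\pi:X\to\Omega$. This map is boundedly finite-to-one and satisfies $\pi\si=f\pi$ \cite{Bo1,Bo2}. The function $\phi\circ\pi$ is cohomologous to a potential $\ph$ satisfying (A.2), and $\pi_*\mu=\mu_\phi$. Every ergodic measure on $\Lambda$ lifts to an ergodic measure on $\pi^{-1}\Lambda$, and $\pi$ preserves entropy. So (a)--(c) follow from Theorem \ref{t:main} whenever $\pi^{-1}H$ is regular. Applying Theorem \ref{t:typical} to $g\circ\pi$ gives the following.

\begin{theorem}\label{t:basic}
For every H\"older function $g:M\to\R$ there is a set $\ER\subset\R$ of Hausdorff dimension zero with the following property. If $r\notin\ER$ and some orbit in $\Omega$ avoids $H=\{g>r\}$, then {\rm(a)--(c)} hold for every H\"older potential $\phi$ of pressure zero.
\end{theorem}

\subsection{Surfaces}
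On a surface, a point near a curve has part of its past determined by its future, or conversely. The next proposition turns this into (R) for individual holes.

\begin{proposition}\label{p:half}
Assume {\rm(A.1)} and {\rm(A.2)}, with $S$ finite and $X$ infinite. Take an approximation with $\bigcap_nK_n^+=K$. Assume that $\Lambda\ne\emptyset$ and that no equilibrium state on $\Lambda$ has zero entropy. Suppose that for some $\delta\in(0,1)$, with $k=\lfloor\delta n\rfloor$, the boundary words on $[-n,n]$ fall into two classes:
\begin{enumerate}[{\rm(i)}]
\item in the first class, the letters on $[0,n]$ leave at most $e^{o(n)}$ possibilities for those on $[-k,0)$;
\item in the second class, the letters on $[-n,0]$ leave at most $e^{o(n)}$ possibilities for those on $(0,k]$.
\end{enumerate}
Then $H$ is regular for this approximation.
\end{proposition}

\begin{proof}
Let $b$ and $b_0$ be the maxima of $\int\ph\,d\xi$ over invariant measures on $\Lambda$ and on $X$. We have $b<P_\Lambda(\ph)\le\log\lam$, since otherwise a maximizing measure would be an equilibrium state of zero entropy. In the same way $b_0<0$, because the unique equilibrium state $\mu$ on $X$ has positive entropy.

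Empirical measures along longer and longer allowed words accumulate on invariant measures that give full mass to each $K_n^+$, and hence to $\Lambda$. So a single allowed word of length $m$ has weight at most $e^{bm+o(m)}$. An arbitrary word of length $m$ has weight at most $e^{b_0m+o(m)}$.

Put $\e=\min(\log\lam-b,-b_0)>0$. Consider the words of the first class that are allowed on $J$, and split them into blocks on $I_1=[-n,-k)$, $I_2=[-k,0)$ and $I_3=[0,n]$. For $i=1,3$, the possible blocks on $I_i$ have total weight at most $\lam^{|J\cap I_i|}e^{o(n)}$. Given the block on $I_3$, there are $e^{o(n)}$ possible blocks on $I_2$, each of weight at most $\lam^{|J\cap I_2|}e^{-\e k+o(n)}$. The second class is symmetric. Thus $B_n(J)\le\lam^{|J|}e^{-\e\delta n+o(n)}$, uniformly in $J$.
\end{proof}

\begin{theorem}\label{t:surface}
Let $\dim M=2$, and let $H$ be an open set whose boundary is contained in finitely many compact $C^1$ arcs. Assume that $\Lambda\ne\emptyset$ and that no equilibrium state of $\phi$ on $\Lambda$ has zero entropy. Then {\rm(a)--(c)} hold.

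Moreover, there is $\chi>0$ such that changing $H$ within distance $\e$ of $\partial H$ changes $P_\Lambda(\phi)$ by $O(\e^\chi)$ as $\e\to0$.
\end{theorem}

For the measure of maximal entropy, the assumption is simply $h_{\rm top}(f|_\Lambda)>0$.

\begin{proof}
Choose $\vartheta<1$ so that $\pi$ maps cylinders of radius $n$ to sets of diameter at most $C\vartheta^n$. Let $K_n^+$ be the union of the cylinders of radius $n$ whose image comes within $\vartheta^n$ of $M\setminus H$. Let $K_n^-$ be the union of those whose image is at distance more than $\vartheta^n$ from $H$. The image of a boundary word then lies within $C\vartheta^n$ of $\partial H$. We check the hypothesis of Proposition \ref{p:half}; Theorem \ref{t:main} then gives all the assertions.

The stable and unstable directions are continuous and transverse on $\Omega$. So we can cut the arcs into finitely many short, nearly straight arcs of three types. An arc of the first type is uniformly transverse to the nearby local stable curves. An arc of the second type is uniformly transverse to the nearby local unstable curves. An arc of the third type is disjoint from $\Omega$, and plays no role for large $n$.

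Fix an arc of the first type. Take two boundary words near it that agree on $[0,n]$, and points $x,x'$ in their cylinders. Let $x''$ have the past of $x'$ and the future of $x$. Then $x''$ lies in the same cylinder as $x'$. The points $\pi x$ and $\pi x''$ lie on one local stable curve, and both are within $C\vartheta^n$ of the arc. By transversality they are within $C\vartheta^n$ of each other. So all boundary words near this arc with given letters on $[0,n]$ have their images in one set $V$ of diameter at most $C\vartheta^n$.

Choose $\delta$ so small that $\max(\mathrm{Lip}f,\mathrm{Lip}f^{-1})^\delta\vartheta<1$. Then the diameters of $f^{-j}V$, $0\le j\le k$, tend to $0$ uniformly as $n\to\infty$. Let $\pi$ be at most $D$-to-one, and fix $m\ge1$. By compactness, the preimage of any sufficiently small set meets at most $D$ cylinders on $[0,m)$. Hence for large $n$ there are at most $D^{k/m+1}$ possible words on $[-k,0)$. Since $m$ is arbitrary, this number is $e^{o(n)}$. This gives (i), and arcs of the second type give (ii).
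\end{proof}

\subsection{Example (the Markov and Lagrange spectra)}
For a two-sided sequence $x$ of positive integers put
\[
g(x)=[x_0;x_1,x_2,\dots]+[0;x_{-1},x_{-2},\dots].
\]
The Markov spectrum is the set of finite values of $\sup_jg(\si^jx)$. Let $\mathbf d(t)$ be the Hausdorff dimension of its part below $t$.

Moreira \cite{Mo} proved that the Lagrange spectrum gives the same function, that $\mathbf d$ is continuous, and that $\mathbf d(t)=\min(1,2D(t))$. Here $D(t)$ is the dimension of $\{[0;x_0,x_1,\dots]:x\in\Lambda_t\}$, and it is positive for $t>3$. The function $\mathbf d$ is not H\"older continuous at $3$ \cite{EGMR,Mo}.

\begin{theorem}
For every $t>3$ there are $C,\chi>0$ such that $|\mathbf d(t')-\mathbf d(t)|\le C|t'-t|^\chi$ for all $t'$.
\end{theorem}

\begin{proof}
It suffices to treat $t'$ near $t$. We work in the full shift on $\{1,\dots,b\}$, with $b>t+1$. Put $\rho(x)=-2\log[0;x_0,x_1,\dots]$, which is H\"older and has a positive minimum. By Bowen's formula for compact invariant sets \cite{GP}, $D(t')$ is the zero of $s\mapsto P_{\Lambda_{t'}}(-s\rho)$.

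Take $\ph=-D(t)\rho$, normalized by an additive constant. Each equilibrium state $\xi$ on $\Lambda_t$ has entropy $D(t)\int\rho\,d\xi>0$. Use the approximation \eqref{e:level}. In a boundary word, the letters on $[0,n]$ determine $[0;x_{-1},x_{-2},\dots]$ to within $C\vartheta^n$. Two continued fractions with digits at most $b$ that first differ at place $i$ are at distance at least $c^i$, for some $c=c(b)>0$. So the letters on $[-\lfloor\delta n\rfloor,0)$ are determined, for a small $\delta>0$ and large $n$.

Proposition \ref{p:half} and Theorem \ref{t:main}(5) now give $|P_{\Lambda_{t'}}(-D(t)\rho)|\le C|t'-t|^\chi$. The pressure decreases in $s$ at rate at least $\min\rho$, so $|D(t')-D(t)|\le C|t'-t|^\chi$.
\end{proof}

\subsection{Example (exceptional holes)}\label{s:sharp}
Let $X$ be a full shift on finitely many states, $X'$ any nonempty proper subshift, and $g=\operatorname{dist}(\cdot,X')$. At $r=0$ we have $K=\Lambda=X'$. So $\mu(\Si^n)=0$ for $n\ge1$, although $P_\Lambda(\ph)$ is finite. The subshift $X'$ may also have infinitely many ergodic equilibrium states. Thus the set $\ER$ in Theorem \ref{t:typical} can be nonempty.

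Next take a linear hyperbolic automorphism of the two-torus. Let $K$ be a small closed sector with vertex at the origin that contains neither eigendirection. Then $\Si^n=\Lambda=\{0\}$ for large $n$, and (a) fails. Thus the entropy assumption in Theorem \ref{t:surface} cannot be omitted.

\end{document}
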